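\documentclass[nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title{\bf Exact quantum states for the big-brake universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wheeler--DeWitt equation of the big-brake model with its full
potential and without Born--Oppenheimer approximation. We classify all
solutions that obey the usual regularity condition at the big brake and are
normalizable at large volume. They form an infinite-dimensional Hilbert
space: the expanding branch is arbitrary, and the contracting branch follows
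from it by a unitary operator. No quantization rule arises. A dense set of
these states vanishes pointwise at the singularity and decays faster than any
power of the scale factor. This holds for all generalized anti-Chaplygin
gases, any curvature and cosmological constant, and the factor orderings
suggested by loop quantum cosmology. For the rapidly decaying states of the
original model we derive a sum rule which shows that the zero at the big brake
is exactly of first order. We also show that none of them, except the trivial
one, vanishes along all kinetic-dominated approaches to the big bang.
\end{abstract}

\maketitle

\section{Introduction}

Quantum gravity is expected to say what becomes of the singularities of
general relativity. In canonical quantum cosmology the usual test goes back to
DeWitt \cite{DeWitt}: a singularity counts as avoided if the wave function
vanishes there. The test presupposes that one knows which solutions of the
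Wheeler--DeWitt equation are admissible. This is a global question, because
conditions are imposed in widely separated regions of configuration space.

The big brake is a singularity at finite scale factor, at which the expansion
is stopped by an infinite deceleration \cite{GKMP}. Kamenshchik, Kiefer and
Sandh\"ofer \cite{KKS} realized it with a scalar field $\phi$ whose potential
has a Coulomb singularity at $\phi=0$ and grows exponentially at infinity.
They kept only the Coulomb part, made a Born--Oppenheimer approximation, and
obtained wave packets that vanish at $\phi=0$ and decay for large scale factor
$a$. The big bang was treated in a separate approximation. The two regimes
were not matched, and the authors expected that matching them would produce a
quantization rule.

The same method was later applied to other dark-energy singularities
\cite{BKSM,BKK}; see \cite{Kam,BKM} for reviews. Kamenshchik and Manti
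\cite{KM} reconsidered the Coulomb model, again with the Born--Oppenheimer
solutions. They argued that a Faddeev--Popov factor may compensate the zero at
the big brake, whereas the big bang is avoided. We know of no work showing that
the full equation has even one non-zero solution that vanishes at the big brake
and decays at large $a$.

The difficulty lies in the second condition. It is needed to describe a
recollapsing universe, and in an adiabatic treatment of a closed model it gave
sensible wave packets only for discrete masses \cite{Kiefer88}. On general
grounds one expects it to remove half of the Cauchy data \cite{KZ,Zeh}.
Recollapsing quantum models have also been constructed by group averaging, for
a class of separable potentials and for Bianchi IX \cite{Marolf}. In the
big-brake model, however, the variables do not separate, and the potential is
unbounded in both directions. As $a$ grows, more and more coupled modes turn
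from oscillatory to exponential behaviour, and the growing part of all of them
must be absent simultaneously.

Here we solve this problem without approximation. We prove that the
normalizable solutions are the graph of a unitary operator, which maps the
expanding to the contracting branch at any chosen volume (Result 1). A dense
set of them decays faster than any power of $a$ (Result 2), and all of them
vanish at the big brake, at least in the mean (Result 3). For the model of
\cite{KKS} we then determine the behaviour at the big bang (Result 4) and the
precise order of the zero at the big brake (Result 5). Our tools are
multiplier identities in the manner of Morawetz \cite{Morawetz}, a commutator
with a bounded operator as in the work of Kato \cite{Kato}, and duality
arguments from the extension theory of symmetric operators \cite{AG}. The new
ingredients are the two estimates \eqref{est} and \eqref{trace}.

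Section II describes the classical model. Results 1 to 3 are derived in
Sec.~III, and Results 4 and 5 in Sec.~IV. Section V deals with the factor
orderings of loop quantum cosmology, and Sec.~VI with open questions. Two
appendices supply the technical parts of the proofs.

\section{The classical model}

A flat Friedmann--Lema\^{\i}tre universe with a homogeneous scalar field obeys
the constraint
\be\label{constraint}
-\frac{\kappa^2}{12a}\pi_a^2+\frac{\pi_\phi^2}{2a^3}+a^3V(\phi)=0\ ,
\ee
where $\kappa^2=8\pi G$ and $\pi_a=-6a\dot a/\kappa^2$. We write
$x=\sqrt{3/2}\,\kappa|\phi|$ and $V=V_0U(x)$ with $V_0>0$. The generalized
anti-Chaplygin gas, $p=A/\rho^\nu$ with $A,\nu>0$, is reproduced by
\cite{KKS,BKSM}
\be\label{potential}
U=\Sigma^{\frac{2}{1+\nu}}-\Sigma^{-\frac{2\nu}{1+\nu}}\ ,\qquad
\Sigma=\sinh\frac{(1+\nu)x}{\sqrt2}\ .
\ee
The model of \cite{KKS} is the case $\nu=1$. The singularity lies at $x=0$,
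where $\rho$ stays finite and $p=\rho-2V$ diverges.

In Sec.~III we need only that $U$ is continuously differentiable for $x>0$ and
that, with $w\equiv1+|U|$ and $k\equiv\tanh x$,
\be\label{class}
c_1w\le kU'\le c_2w\ ,\qquad \limsup_{x\to0}\frac{xU'}{|U|}<2
\ee
for some positive constants $c_1,c_2$. For \eqref{potential}, both $kU'$ and
$w$ are comparable to the sum of the two powers of $\Sigma$, and the limit is
$2\nu/(1+\nu)$. So \eqref{class} holds for every $\nu>0$. It continues to hold
if a cosmological constant of either sign is added to $U$.

By \eqref{class}, $U$ increases from $-\infty$ to $+\infty$ and grows at least
exponentially at infinity. There is also a number $b\in(0,2)$ such that
\be\label{b}
xU'\le b|U|\ ,\qquad |U|\le Cx^{-b}\qquad\text{for small }x\ .
\ee
The letter $C$ will denote positive constants that do not depend on the wave
function.

Two classical facts guide the quantum treatment, although the proofs do not
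use them. The Hubble parameter never increases, its time derivative being
$-\kappa^2\dot\phi^2/2$. And since $U'>0$, the field cannot stay at rest, so
the decrease cannot stop. We shall look for a quadratic form in the wave
function with the same monotonicity.

\section{The quantum model}

\subsection{Wheeler--DeWitt equation}

We quantize \eqref{constraint} with the Laplace--Beltrami ordering and
introduce
\be
v=e^\tau=\frac{2}{\hbar\kappa}\sqrt{\frac{V_0}{3}}\;a^3\ .
\ee
With subscripts for derivatives, the Wheeler--DeWitt equation reads
\be\label{WDW}
\Psi_{\tau\tau}+L(\tau)\Psi=0\ ,\qquad L(\tau)=-\del_x^2+v^2U(x)+r(v)\ .
\ee
For \eqref{constraint} one has $r=0$. We admit any smooth real $r$ with
$|r|+v|r'|\le Cv^{4/3}$ for $v\ge1$. This includes spatial curvature
($r\propto v^{4/3}$), dust ($r\propto v$), radiation ($r\propto v^{2/3}$) and
other factor orderings ($r$ constant).

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product
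of $L^2(0,\infty;\dd x)$, antilinear in the first entry. We define $L(\tau)$
as a quadratic form on the completion $Q$ of $C_c^\infty(0,\infty)$ in the norm
$(\|\varphi_x\|^2+\|w^{1/2}\varphi\|^2)^{1/2}$. This is the regularity
condition that selects the hydrogen-like functions in \cite{KKS}. It decouples
the two signs of $\phi$, so one half-line suffices.

Fix any $v_0=e^{\tau_0}>0$, and let $U_\pm\ge0$ be the positive and negative
parts of $U$. Hardy's inequality, $\|\varphi/x\|\le2\|\varphi_x\|$, and
\eqref{b} give
\be\label{hardy}
v^2\|U_-^{1/2}\varphi\|^2\le\tfrac12\|\varphi_x\|^2+Cv^q\|\varphi\|^2\ ,
\qquad q=\frac{4}{2-b}\ ,\quad v\ge v_0\ .
\ee
We can therefore choose $c\ge0$ such that $L(\tau_0)+c$ is strictly positive.
Its square root $\Omega$ has domain $Q$. Let $\cE^s$ be the Hilbert space of
Cauchy data $(\Psi,\Psi_\tau)$ with norm
\be
|\Psi|_s^2=\|\Omega^s\Psi\|^2+\|\Omega^{s-1}\Psi_\tau\|^2\ ,
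\ee
taken at $v_0$ unless stated otherwise. The Klein--Gordon product
\be
\sigma(\Phi,\Psi)=i\langle\Phi,\Psi_\tau\rangle-i\langle\Phi_\tau,\Psi\rangle
\ee
identifies $\cE^{1-s}$ with the dual of $\cE^s$.

The Cauchy problem is covered by a standard theorem \cite[Ch.~3,
Sec.~8]{LM}. If a Hermitian form on a fixed domain $Q$ is continuously
differentiable in time and coercive up to a multiple of the $L^2$ norm, then
data in $\cE^1$ and a square-integrable source determine a unique solution on
every bounded interval. This solution is continuous in $\cE^1$, depends
continuously on data and source, and obeys the energy identity. We say that
such a solution has {\em finite energy}. Without source, the evolution
preserves $\sigma$. It thus extends by duality to $\cE^0$ and by interpolation
to $\cE^{1/2}$. By a solution we always mean one with data in $\cE^0$.

For data in $\cE^{1/2}$ we set, at $v_0$,
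\be
\Psi_\pm=\frac1{\sqrt2}\left(\Omega^{1/2}\Psi\pm
i\Omega^{-1/2}\Psi_\tau\right)\ ,
\ee
so that $|\Psi|_{1/2}^2=\|\Psi_+\|^2+\|\Psi_-\|^2$ and
$\sigma(\Phi,\Psi)=\langle\Phi_+,\Psi_+\rangle-\langle\Phi_-,\Psi_-\rangle$.
If $r=0$ and $v_0$ is small, Hardy's inequality allows $c=0$. Then $\Psi_+$
and $\Psi_-$ are the positive- and negative-frequency parts of $\Psi$. They
describe the expanding and the contracting branch, respectively.

To formulate the condition at large volume, we define
\be
\|\Psi\|_\gamma^2=\int_{v_0}^\infty v^\gamma\|\Psi\|^2\,\dd v\ ,\qquad
(\Phi,\Psi)=\int_{v_0}^\infty\langle\Phi,\Psi\rangle\,\dd v\ .
\ee
A solution with $\|\Psi\|_0<\infty$ is called a {\em physical state}. This
means normalizability at large $a$ in the measure $a^2\,\dd a\,\dd\phi$, and it
does not depend on $v_0$. A function is called {\em tempered} if
$\|\Psi\|_{-n}<\infty$ for some $n$.

The operator adapted to this measure is the constraint for unit lapse,
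\be
D=v^{-1}(\del_\tau^2+L)=\del_vv\del_v+v^{-1}L\ .
\ee
When we write $D\Phi=F$, we mean that $F$ is square integrable on bounded
intervals of $v$ and that $\Phi$ solves the corresponding Cauchy problem. Let
$\cD$ be the set of such $\Phi$ that have finite energy and vanish for large
$v$. Cutting off solutions shows that their data fill $\cE^1$. Let
$\cD_0\subset\cD$ consist of those with zero data. If $\Phi$ or $\Psi$ lies in
$\cD$, we have Green's formula,
\be\label{green}
(\Phi,D\Psi)-(D\Phi,\Psi)=i\sigma(\Phi,\Psi)\ .
\ee
Its converse is proved in Appendix A: for $\Theta$ and $F$ square integrable
on bounded intervals,
\be\label{weak}
(\Theta,D\Phi)=(F,\Phi)\quad\text{for all }\Phi\in\cD_0
\qquad\Longrightarrow\qquad D\Theta=F\ .
\ee

\subsection{A monotonicity estimate}

For $\Phi$ of finite energy, put
\be
E=\|\Phi_\tau\|^2+\langle\Phi,L\Phi\rangle\ ,\qquad
N=\|\Phi_\tau\|^2+\|\Phi_x\|^2+v^2\|w^{1/2}\Phi\|^2\ .
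\ee
The energy $E$ is indefinite, while $N$ is positive. We claim that for every
$\gamma\ge0$ and every tempered $\Phi$ of finite energy,
\be\label{est}
\int_{v_0}^\infty v^{-\gamma-2}N\,\dd v\le
C\left(|\Phi|_1^2+\|D\Phi\|_{-\gamma}^2\right)\ .
\ee
The left-hand side dominates $\|\Phi\|_{-\gamma}^2+\|\Phi_v\|_{-\gamma}^2$.

To prove this, fix $\bar\beta\ge1+\gamma$ and let $1\le\beta\le\bar\beta$. For
small $\epsilon>0$, set $\delta=\epsilon c_1/2$, $2g=2-\beta-\delta$, and
\be
Y=E+2\re\left\langle\left(g-\tfrac{\epsilon}{2}k'\right)\Phi-\epsilon k\Phi_x,
\Phi_\tau\right\rangle\ .
\ee
We add the identities \eqref{I1}--\eqref{I3} of Appendix A, with
$\zeta=g-\epsilon k'/2$ and $f=-\epsilon k$, and use $\|\Phi\|^2\le N/v^2$.
This gives
\begin{align}
\frac{\dd Y}{\dd\tau}-\beta Y={}&-(2\beta-2+\delta)\|\Phi_\tau\|^2
-\int(2-\delta-2\epsilon k')|\Phi_x|^2\dd x
-v^2\int(\epsilon kU'-\delta U)|\Phi|^2\dd x\nonumber\\
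&+2\beta\epsilon\re\langle k\Phi_x,\Phi_\tau\rangle
+O(v^{-2/3}N)+O(v\|D\Phi\|N^{1/2})\ .
\end{align}
By \eqref{class}, $\epsilon kU'-\delta U\ge\delta w$. The fourth term is at
most $\|\Phi_x\|^2+\beta^2\epsilon^2\|\Phi_\tau\|^2$. We take $\epsilon$ so
small that $\delta+2\epsilon\le1/2$ and $\bar\beta^2\epsilon^2\le\delta/2$.
The first four terms then add up to at most $-\delta N/2$. Hence there is a
$\tau_1\ge\tau_0$ such that
\be\label{mono}
\frac{\dd}{\dd\tau}\left(v^{-\beta}Y\right)\le
v^{-\beta}\left(-\frac\delta4N+Cv^2\|D\Phi\|^2\right)\ ,\qquad\tau\ge\tau_1\ .
\ee
Moreover $|Y|\le CN$, and \eqref{hardy} gives $Y\ge-Cv^q\|\Phi\|^2$. All
constants are uniform in $\beta\in[1,\bar\beta]$.

Assume $\|D\Phi\|_{-\gamma}<\infty$, and put
$y_\beta(\tau)=\int_{\tau_1}^\tau v^{-\beta}N\,\dd\tau'$. For
$\beta\ge1+\gamma$, integration of \eqref{mono} yields
\be\label{y}
\frac\delta4\,y_\beta\le\text{const}-v^{-\beta}Y\ .
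\ee
Since $\Phi$ is tempered, we can choose $\bar\beta$ so large that
$v^{q-\bar\beta}\|\Phi\|^2$ tends to zero along a sequence $\tau\to\infty$.
The increasing function $y_{\bar\beta}$ is then bounded.

We now lower $\beta$. If $y_\beta$ is unbounded, \eqref{y} and $|Y|\le CN$
imply $y_\beta'\ge2\lambda y_\beta$ for large $\tau$, with $\lambda>0$
independent of $\beta$. This is impossible if $y_{\beta'}$ is bounded for some
$\beta'\le\beta+\lambda$, for then $y_\beta=O(e^{\lambda\tau})$. After finitely
many steps we find that $y_{1+\gamma}$ is bounded.

It follows that $v^{-1-\gamma}N$ tends to zero along a sequence. We integrate
\eqref{mono} once more, now with $\beta=\bar\beta=1+\gamma$, so that the
constants do not depend on $\Phi$. The boundary term at infinity drops out, and
the interval $[\tau_0,\tau_1]$ is controlled by the Cauchy problem. This proves
\eqref{est}.

\subsection{Matching of the two branches}

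Let $\cX_\gamma$ be the Hilbert space of all $\Psi$ with
$\|\Psi\|_\gamma^2+\|D\Psi\|_\gamma^2<\infty$; it is complete by \eqref{weak}.
Let $\cP_\gamma\subset\cX_\gamma$ be the subspace of solutions of \eqref{WDW},
so that $\cP_0$ is the space of physical states. Let
$\cZ_\gamma\subset\cX_{-\gamma}$ be the subspace with zero data. For
$\gamma\ge0$, the estimate \eqref{est} has three consequences.

(i) {\em On $\cZ_\gamma$ we have $\|\Phi\|_{-\gamma}\le C\|D\Phi\|_{-\gamma}$,
and $\cD_0$ is dense in $\cZ_\gamma$.} The inequality is immediate. For the
density, let $\chi_\ell(v)=\chi(v/\ell)$, where $\chi$ is a smooth cutoff equal
to one near zero. Then
\be
[D,\chi_\ell]\Phi=2v\chi_\ell'\Phi_v+(v\chi_\ell')'\Phi
\ee
has bounded coefficients whose support moves to infinity with $\ell$. By
\eqref{est}, it tends to zero in $\|\cdot\|_{-\gamma}$. Together with
\eqref{green}, this also gives $(\Phi,D\Psi)=(D\Phi,\Psi)$ for
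$\Phi\in\cZ_\gamma$ and $\Psi\in\cX_\gamma$.

(ii) {\em $\cD$ is dense in $\cX_\gamma$.} A bounded functional on
$\cX_\gamma$ has the form $(\Theta,D\Psi)-(F,\Psi)$ with $\|\Theta\|_{-\gamma}$
and $\|F\|_{-\gamma}$ finite. If it vanishes on $\cD$, then $D\Theta=F$ by
\eqref{weak}, and $\Theta$ has zero data by \eqref{green}. So
$\Theta\in\cZ_\gamma$, and the functional is zero by (i).

(iii) {\em A function $F$ with $\|F\|_{-\gamma}<\infty$ obeys $(F,\Psi)=0$ for
all $\Psi\in\cP_\gamma$ if and only if $F\in D\cZ_\gamma$.} Indeed,
$D\cZ_\gamma$ is closed by (i), and its annihilator is $\cP_\gamma$ by (i) and
\eqref{weak}.

To relate these spaces to the Cauchy data, we need our second estimate,
\be\label{trace}
|\Psi|_{1/2}\le C\left(\|\Psi\|_0+\|D\Psi\|_0\right)\ .
\ee
It is proved for $\Psi\in\cD$ in Appendix B. By (ii), it extends to $\cX_0$,
and so does Green's formula for any two elements of $\cX_0$. We can now solve
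the matching problem.

\medskip
\noindent{\bf Result 1.} {\em Every physical state has data in $\cE^{1/2}$.
There is a unitary operator $S$ on $L^2(0,\infty)$ such that the physical
states are precisely the solutions with
\be\label{S}
\Psi_-=S\Psi_+\ ,\qquad\Psi_+\in L^2(0,\infty)\ \text{arbitrary}\ .
\ee
For these states, $C^{-1}\|\Psi_+\|\le\|\Psi\|_0\le C\|\Psi_+\|$.}
\medskip

The first assertion is \eqref{trace}. For $\Psi\in\cP_0$, Green's formula gives
$\sigma(\Psi,\Psi)=0$. Therefore $\|\Psi_-\|=\|\Psi_+\|\le C\|\Psi\|_0$.

For the opposite inequality, note that by (i) the functional
$D\Phi\mapsto(\Psi,\Phi)$ on $D\cD_0$ has norm at most $C\|\Psi\|_0$. By the
Riesz theorem and \eqref{weak}, there is a $\Theta$ with $D\Theta=\Psi$ and
$\|\Theta\|_0\le C\|\Psi\|_0$. Applying \eqref{green} and \eqref{trace} to
$\Theta$, we get
\be
\|\Psi\|_0^2=|\sigma(\Theta,\Psi)|\le|\Theta|_{1/2}|\Psi|_{1/2}
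\le C\|\Psi\|_0\|\Psi_+\|\ .
\ee
So $\Psi_+\mapsto\Psi_-$ is an isometry $S$ between two closed subspaces.

It remains to show that both subspaces are all of $L^2(0,\infty)$. For this we
prove:

(iv) {\em If $d\in\cE^{1/2}$ and $\sigma(d,\Psi)=0$ for all $\Psi\in\cP_0$,
then $d$ are the data of a physical state.} By \eqref{trace}, the functional
$i\sigma(d,\cdot)$ is bounded on $\cX_0$. Hence
\be
i\sigma(d,\Phi)=(\Theta,D\Phi)-(F,\Phi)
\ee
with square-integrable $\Theta$ and $F$. Taking $\Phi\in\cD_0$ gives
$D\Theta=F$. Taking $\Phi\in\cD$ shows that $\Theta$ has data $d$. Taking
$\Phi\in\cP_0$ shows that $F$ is orthogonal to $\cP_0$, so that $F=D\Phi_0$ with
$\Phi_0\in\cZ_0$ by (iii). Then $\Theta-\Phi_0$ is the required state.

Now let $\varphi$ be orthogonal to the domain of $S$. The data with
$d_+=\varphi$ and $d_-=0$ satisfy the hypothesis of (iv) and are thus physical.
Hence $\|\varphi\|=\|d_-\|=0$. The same argument applies to the range of $S$,
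and Result 1 follows.

Equation \eqref{S} is the entire matching condition. It restricts neither the
parameters of the model nor the expanding branch, and $v_0$ may be chosen as
close to the big bang as one likes.

\subsection{Construction of wave packets}

By Result 1, any expanding packet, for example a Gaussian, belongs to exactly
one physical state. We next show that an arbitrarily small change of the packet
makes the state fall off very fast. Call a solution {\em rapidly decaying} if it
has finite energy and $N=O(v^{-n})$ as $v\to\infty$ for every $n$.

\medskip
\noindent{\bf Result 2.} {\em The rapidly decaying solutions are dense in
$\cP_0$. Every tempered solution with data in $\cE^{1/2}$ is a physical state.}
\medskip

First, $\cP_{\gamma+1}$ is dense in $\cP_\gamma$ for $\gamma\ge0$. Suppose that
$\|F\|_{-\gamma}<\infty$ and that $F$ annihilates $\cP_{\gamma+1}$. By (iii),
$F=D\Phi$ with $\Phi\in\cZ_{\gamma+1}$. This $\Phi$ is tempered, so \eqref{est}
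places it in $\cZ_\gamma$. Hence $F$ annihilates $\cP_\gamma$ as well.

Given $\Psi_0\in\cP_0$ and $\eta>0$, we can thus choose $\Psi_{n+1}\in\cP_{n+1}$
within $2^{-n}\eta$ of $\Psi_n$ in each of the norms
$\|\cdot\|_0,\dots,\|\cdot\|_n$. The limit lies in every $\cP_n$ and is within
$2\eta$ of $\Psi_0$.

Second, such a limit is rapidly decaying. For $\Phi\in\cD$, put
$E_+=E+Cv^q\|\Phi\|^2$, with $C$ so large that $E_+\ge N/C$; this is possible by
\eqref{hardy}. The energy identity \eqref{I1} gives
\be
\frac{\dd E_+}{\dd\tau}\ge-CN-Cv^{2q}\|\Phi\|^2-v^2\|D\Phi\|^2\ .
\ee
For large $n$, the term $nE_+$ in the derivative of $v^nE_+$ outweighs $CN$.
Integrating from $\tau$ to infinity, we find
\be
v^nN\le C\left(\|\Phi\|_{n+2q}^2+\|D\Phi\|_{n+2q}^2\right)\ ,\qquad v\ge v_0\ .
\ee
By (ii), this extends to all of $\cX_{n+2q}$, which proves the first assertion.

Finally, let $\Psi$ be a tempered solution with data in $\cE^{1/2}$, and let
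$\Phi$ be rapidly decaying. Then
$i\sigma(\Psi,\Phi)=(\Psi,[D,\chi_\ell]\Phi)$, which tends to zero as
$\ell\to\infty$. By density, $\Psi$ is $\sigma$-orthogonal to $\cP_0$, and (iv)
shows that it is physical.

The second assertion means that our choice of measure is inessential. Among the
solutions with finite Klein--Gordon norm, those that violate \eqref{S} cannot
be bounded by any power of $a$. In particular, every such solution with
$\|\Psi\|\to0$ as $a\to\infty$ obeys \eqref{S}.

\subsection{Singularity avoidance}

We can now state the exact and global version of the conclusion of \cite{KKS}.

\medskip
\noindent{\bf Result 3.} {\em Every physical state satisfies, at every $v>0$,
\be\label{mean}
\int_0^\infty\frac{|\Psi|^2}{x}\,\dd x\le C(v)\|\Psi_+\|^2\ ,\qquad
\lim_{x\to0}\frac1x\int_0^x|\Psi|^2\,\dd x'=0\ .
\ee
Every rapidly decaying state is continuous, and for each $n$ there is a
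constant $C_{n,\Psi}$ such that, for $v\ge v_0$,
\be\label{point}
|\Psi|\le C_{n,\Psi}\,v^{-n}x^{1/2}\quad\text{for all }x\ ,\qquad
|\Psi|\le C_{n,\Psi}\,v^{-n}w^{-1/4}\quad\text{where }U\ge0\ .
\ee}

Hardy's inequality states that $x^{-2}\le C\Omega^2$. Since the square root is
operator monotone, $x^{-1}\le C\Omega$. With Result 1 and the evolution in
$\cE^{1/2}$, this gives the first relation in \eqref{mean}, which implies the
second. The first bound in \eqref{point} follows from
$|\Psi|^2\le x\|\Psi_x\|^2$. The other follows from
$|\Psi|^2\le2\int_x^\infty|\Psi\Psi_x|\,\dd x'$, because $w$ increases where
$U\ge0$.

As in \cite{KKS}, the zero at $\phi=0$ originates in the regularity condition
imposed there. What had been open is whether this condition is compatible with
decay for large $|\phi|$ and large $a$ in the full equation. Results 1 to 3 show
that it is, for a dense set of expanding packets.

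\section{From the big bang to the big brake}

In this section we take the model of \cite{KKS}, that is, $r=0$ and
\be
U=\sinh(\sqrt2x)-\frac1{\sinh(\sqrt2x)}\ .
\ee

\subsection{Solutions near the big bang}

When the kinetic energy dominates near the big bang, the classical trajectory
approaches one of the lines $\tau+x=s$, with $s$ constant and $\tau\to-\infty$.
The wave function propagates along the same lines.

\medskip
\noindent{\bf Result 4.} {\em For every solution of finite energy there is a
function $\psi\in L^2({\mathbb R})$ such that
\be\label{rad}
\|\Psi_\tau-\psi(\tau+\cdot)\|+\|\Psi_x-\psi(\tau+\cdot)\|\to0
\qquad(\tau\to-\infty)\ ,
\ee
and $\psi=0$ only if $\Psi=0$. At fixed $x$ one has $\Psi\to0$ as
$\tau\to-\infty$. But if $\Psi\to0$ along every line $\tau+x=s$, then $\Psi=0$.}
\medskip

For $\tau$ below some $\tau_*$, Hardy's inequality gives
$L\ge-\frac12\del_x^2+v^2U_+$. The identity \eqref{I1} then yields
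\be\label{back}
\frac{\dd E}{\dd\tau}\ge2v^2\|U_+^{1/2}\Psi\|^2-Cv^2E\ .
\ee
Hence $E(\tau)\le CE(\tau_*)$ for $\tau\le\tau_*$, and $v^2\|U_+^{1/2}\Psi\|^2$
is integrable at $\tau=-\infty$.

In a region $\tau+x\le s_0$, $\tau\le\tau_*$, we have
\be
v^2x|U|\le\omega(\tau)\equiv C(s_0)(1+|\tau|)\,e^{(2-\sqrt2)\tau}\ ,
\ee
and $\omega$ is integrable at $-\infty$. If the data at $\tau_*$ have compact
support, finite propagation speed confines $\Psi$ to such a region at earlier
$\tau$. Then $\|v^2U\Psi\|\le2\omega\|\Psi_x\|$. By Duhamel's formula,
$(\Psi_\tau,\Psi_x)$ approaches the derivatives of a free wave reflected at
$x=0$. These have the form $\psi(\tau+x)\mp\psi(\tau-x)$ with
$\psi\in L^2({\mathbb R})$. The second term tends to zero in $L^2(0,\infty)$,
which proves \eqref{rad} for such data. The general case follows by density and
the uniform bound on $E$.

Next, the local energy
$e=\int_0^{s_0-\tau}(|\Psi_\tau|^2+|\Psi_x|^2)\,\dd x$ obeys
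$\dd e/\dd\tau\le4\omega e$. Here we have used Hardy's inequality on
$(0,s_0-\tau)$ and the fact that energy can only leave through the moving
endpoint. If $\psi=0$, then $e\to0$ as $\tau\to-\infty$. Gronwall's inequality
gives $e=0$ for every $s_0$, and so $\Psi=0$.

At fixed $x$, we have $|\Psi|^2\le x\int_0^x|\Psi_x|^2\dd x'\to0$ by \eqref{rad}.
On the other hand,
\be
\Psi(\tau,s_2-\tau)-\Psi(\tau,s_1-\tau)\ \to\ \int_{s_1}^{s_2}\psi(s)\,\dd s\ .
\ee
If $\Psi$ tends to zero on every line, then $\psi=0$. This completes the proof.

The rapidly decaying states thus vanish for $a\to0$ at fixed $\phi$ and for
$|\phi|\to\infty$ at fixed $a$. These two limits were taken as signs of big-bang
avoidance in \cite{KKS}, and the second one also in \cite{KM}. The classical
singularity, however, is reached in the joint limit, and there DeWitt's
criterion fails.

\subsection{A sum rule at the big brake}

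The function $\psi$ also enters the behaviour at the other singularity. The
following formula is a counterpart of the well-known relation between the slope
of an $s$-wave at the origin and the mean force \cite{QR}. Let $x_1$ be the zero
of $U$.

\medskip
\noindent{\bf Result 5.} {\em For every non-zero rapidly decaying state,
\be\label{slope}
\lim_{x\to0}\frac1{x^2}\int_{-\infty}^\infty|\Psi|^2\,\dd\tau=\Gamma\equiv
2\int_{-\infty}^\infty|\psi|^2\,\dd s
+\int_{-\infty}^\infty\!\dd\tau\int_0^\infty\!\dd x\;v^2U'|\Psi|^2\ ,
\ee
with $0<\Gamma<\infty$. Moreover, $\int|\Psi|^2\dd\tau\le\Gamma x^2$ for all
$x\le x_1$.}
\medskip

Positivity follows from $U'>0$. Finiteness follows from $U'\le C(x^{-2}+U_+)$,
Hardy's inequality, \eqref{back} and the rapid decay.

We integrate \eqref{I3} over all $\tau$, for an increasing $f$ that vanishes
near $x=0$ and equals one for $x\ge x_1$. The boundary term is zero at $+\infty$,
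and by \eqref{rad} it is $2\int|\psi|^2\dd s$ at $-\infty$. Since $f$ is
otherwise arbitrary, we obtain for almost every $x<x_1$
\be\label{side}
\int\left(|\Psi_\tau|^2+|\Psi_x|^2+v^2|U||\Psi|^2\right)\dd\tau
=2\int|\psi|^2\dd s+\int\!\dd\tau\int_x^\infty\!\dd x'\,v^2U'|\Psi|^2\le\Gamma\ .
\ee

To take the limit $x\to0$, we write \eqref{WDW} as
\be
(\del_x\mp\del_\tau)(\Psi_\tau\pm\Psi_x)=\pm v^2U\Psi\ .
\ee
Because $|\Psi|^2\le x\|\Psi_x\|^2$, the $L^2(\dd\tau)$ norm of the right-hand
side is $O(x^{-1/2})$, which is integrable in $x$. Therefore $\Psi_\tau$ and
$\Psi_x$ are continuous functions of $x\in[0,x_1]$ with values in
$L^2(\dd\tau)$. At $x=0$ we have $\Psi_\tau=0$. The third term in \eqref{side}
is at most $x|U|\int\dd\tau\,v^2\int_0^x|\Psi_x|^2\dd x'$ and tends to zero.
Thus $\int|\Psi_x|^2\dd\tau$ is at most $\Gamma$ on $[0,x_1]$ and equals
$\Gamma$ at $x=0$. Integrating $\Psi_x$ from $0$ to $x$ gives both assertions.

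The zero at the big brake is therefore exactly of first order, and no choice of
rapidly decaying packet can improve it. In particular, the integral of
$|V|^n|\Psi|^2\,\dd\tau\,\dd x$ over $x<x_1$ converges if and only if $n<3$.
Since $-2V$ is the divergent part of the pressure, DeWitt's criterion leaves its
third moment infinite. This is a precise sense in which the reservations of
\cite{KM} are justified.

\section{Relation to loop quantum cosmology}

Two factor orderings were considered in \cite{KKS} as continuum limits of loop
quantum cosmology. One is the Laplace--Beltrami ordering used above. In the
other, $(a\del_a)^2$ is replaced by $a^2\del_a^2$.

More generally, replace it by $a^2\del_a^2+ja\del_a$ with real $j$. The
substitution $\Psi=a^{(1-j)/2}\tilde\Psi$ leads to \eqref{WDW} for $\tilde\Psi$,
with the constant $-(j-1)^2/36$ added to $r$. Results 1 to 3 therefore hold for
$\tilde\Psi$ and every $j$. The power of $a$ affects neither temperedness, nor
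rapid decay, nor the zero at $\phi=0$. The case $j=0$ settles the second
ordering of \cite{KKS}, now with the full potential. These statements concern
the continuum limit only. We have not treated the difference equation or a
polymer representation of the scalar field.

\section{Discussion and outlook}

We have classified the exact solutions of the big-brake Wheeler--DeWitt equation
that are regular at $\phi=0$ and normalizable at large volume. The condition at
large volume removes exactly half of the Cauchy data, in the form of the unitary
relation \eqref{S}. The quantization rule anticipated in \cite{KKS} does not
appear. The singularity avoidance found there in the Born--Oppenheimer
approximation holds in the exact theory, for the whole class \eqref{class}.

The exact solutions also show the limits of this avoidance. In the original
model, the zero at the big brake is of first order and leaves the higher moments
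of the potential infinite. At the big bang, the wave function tends to zero at
fixed $\phi$ but not along the kinetic-dominated trajectories.

Several questions remain. We have not computed $S$ or studied its limit for
$v_0\to0$, and we make no claim that a narrow packet stays narrow through the
recollapse. Other self-adjoint boundary conditions at $\phi=0$ have not been
considered. The pure Coulomb potential lies outside \eqref{class}, because it
does not grow at infinity. Finally, Result 1 provides a positive inner product
on the physical states, but we have not relied on any probability
interpretation of it.

\appendix

\section{Multiplier identities and weak solutions}

Let $\Phi$ have finite energy, and let $D\Phi=F$. Let $\zeta(x)$ and $f(x)$ be
real, smooth and bounded together with their derivatives, with $f(0)=0$. Then
\begin{align}
\frac{\dd E}{\dd\tau}&=\int(2v^2U+vr')|\Phi|^2\dd x
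+2v\re\langle F,\Phi_\tau\rangle\ ,\label{I1}\\
\frac{\dd}{\dd\tau}2\re\langle\zeta\Phi,\Phi_\tau\rangle
&=2\int\zeta\left(|\Phi_\tau|^2-|\Phi_x|^2-(v^2U+r)|\Phi|^2\right)\dd x
+\int\zeta''|\Phi|^2\dd x+2v\re\langle F,\zeta\Phi\rangle\ ,\label{I2}\\
\frac{\dd}{\dd\tau}2\re\langle f\Phi_x,\Phi_\tau\rangle
&=-\int f'\left(|\Phi_\tau|^2+|\Phi_x|^2-r|\Phi|^2\right)\dd x
+v^2\int(fU)'|\Phi|^2\dd x+2v\re\langle F,f\Phi_x\rangle\ .\label{I3}
\end{align}
The first is the energy identity. The second results from pairing the equation
with $\zeta\Phi\in Q$. If $f$ has compact support in $(0,\infty)$, the third is
the local momentum balance of the wave equation.

For general $f$, we cut off at $x\sim\eta$ and $x\sim1/\eta$. Since $|f|\le Ck$,
the cut-off function has a uniformly bounded derivative, and $|fU'|\le Cw$. All
terms then converge as $\eta\to0$ by dominated convergence. The same arguments
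give \eqref{I2} and, for $f$ of bounded support, \eqref{I3} when $F$ contains a
term $U\Theta$ with $w^{1/2}\Theta$ square integrable. Here one uses
$|fU|\le Cw^{1/2}$, which follows from \eqref{b}.

We turn to \eqref{weak}. Subtracting the solution with source $F$ and zero data,
we may assume $F=0$. Fix $\ell>v_0$ and a smooth cutoff $\chi$ equal to one on
$[v_0,\ell]$. For a square-integrable $F_1$ supported in this interval, let
$\Phi$ solve $D\Phi=F_1$ with zero data. Testing with $\chi\Phi\in\cD_0$ gives
\be
(\Theta,F_1)=-(\Theta,[D,\chi]\Phi)\ .
\ee
The right-hand side is a bounded functional of the $\cE^1$ data of $\Phi$ at
$v=\ell$. It thus equals $-i\sigma(\Theta_0,\Phi)|_{v=\ell}$ for some solution
$\Theta_0$ with data in $\cE^0$. Green's formula on $[v_0,\ell]$ turns this into
$(\Theta_0,F_1)$. Hence $\Theta=\Theta_0$ on $[v_0,\ell]$, and $\ell$ was
arbitrary.

\section{Proof of the estimate for the Cauchy data}

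We prove \eqref{trace}. Let $\Psi\in\cD$ and $M=\|\Psi\|_0+\|D\Psi\|_0$. Take
$v_1>\max(v_0,1)$, to be fixed below. Let $\chi$ now rise smoothly from zero to
one on $[v_1,v_1+1]$, in such a way that $\theta=(v\chi\chi')^{1/2}$ is smooth.
This holds if $\chi'$ is the standard bump function. Put $u=\chi\Psi$, extended
by zero, so that
\be\label{Du}
Du=\chi D\Psi+2v\chi'\Psi_v+(v\chi')'\Psi\ .
\ee
In this appendix, integrals over $v$ extend over the real line. The operator
$h=-i\del_v$ corresponds to a multiple of the Hubble parameter. We first control
the part of $u$ where $h$ is bounded, and then compare $Du$ with
$(\arctan h)u$.

\subsection{The smoothed wave function}

Define
\be
\Phi=Ju\equiv(1+\del_v)^{-1}u=\int_{-\infty}^ve^{v'-v}u(v')\,\dd v'\ .
\ee
This function vanishes for $v\le v_1$, decays exponentially, and obeys
$\|\Phi\|_0,\|\Phi_v\|_0\le M$. We claim that
\be\label{TW}
T\equiv\|\Phi_x/v\|_0^2\le CM^2\ ,\qquad W\equiv W_++W_-\le CM^2\ ,
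\ee
where $W_\pm=\|U_\pm^{1/2}\Phi\|_0^2$.

On functions supported in $v\ge v_1$, the operator $\tilde J=v^{-1}Jv$ has norm
at most one, since its kernel is dominated by that of $J$. The operator
$\tilde J\del_v=1-\tilde J-v^{-1}J$ is bounded as well. From
$[\del_v,vD]=2v\del_v^2+\del_v+2vU+r'$ we obtain
\be\label{DPhi}
D\Phi=F_1+2U\tilde J\Phi\ ,\qquad
F_1=\tilde J\left(Du+2\Phi_{vv}+v^{-1}\Phi_v+v^{-1}r'\Phi\right)\ .
\ee
By \eqref{Du}, the bracket is a sum of functions of norm $O(M)$ and of first
$v$-derivatives of such functions. Hence $\|F_1\|_0\le CM$.

We integrate \eqref{I2} with $\zeta=1$ against $v^{-1}\dd\tau$. The left-hand
side is $O(M^2)$ after a partial integration, and
$|(U\tilde J\Phi,\Phi/v)|\le W/v_1$. Therefore
\be\label{first}
T+W_+\le W_-+\frac{2W}{v_1}+CM^2\ .
\ee

Next, fix a smooth $f$ of bounded support with $f=x$ near zero. We add
\eqref{I3} to \eqref{I2} with $\zeta=-f'/2$. The terms with $|\Phi_x|^2$ cancel,
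and the coefficient of $v^2|\Phi|^2$ becomes
\be
fU'+2f'U\le-(2-b)U_-+C\ ,
\ee
by \eqref{b}. Since $x^2U\to0$ as $x\to0$, for every $\eta>0$ we have
$|fU|^2\le\eta|U|+C_\eta$. Thus
$\|fU\tilde J\Phi\|_0\le\sqrt{\eta W}+CM$. Integrating against $v^{-1}\dd\tau$
and inserting \eqref{DPhi}, we find
\be\label{second}
(2-b)W_-\le\frac{2\sup|f'|}{v_1}\,W+4\sqrt{\eta WT}+CM(M+\sqrt T)\ .
\ee
In \eqref{first} and \eqref{second}, only the constants $C$ depend on $v_1$ and
$\eta$ in a way that is not displayed. Taking $v_1$ large and $\eta$ small, we
obtain \eqref{TW}.

\subsection{The commutator}

Let $m=\arctan h$. It is bounded and self-adjoint, and
$[m,v]=-i(1+h^2)^{-1}=-iJ^*J$. For any square-integrable $z$ of compact support
in $v$, this gives
\be
2\im(mz,vz)=-\|Jz\|_0^2\ .
\ee
We write $D=-hvh+vU-v^{-1}\del_x^2+v^{-1}r$ and apply this identity to $hu$,
$U_\pm^{1/2}u$ and $u_x/v$. The result is
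\be\label{comm}
2\im(mu,Du)=\|\Phi_v\|_0^2-W_++W_-+\|J(u_x/v)\|_0^2+2\im(mu,v^{-1}ru)\ .
\ee
Here $J(u_x/v)=\Phi_x/v+J(\Phi_x/v^2)$ has norm at most $2\sqrt T$. The last term
is $O(M^2)$. Indeed, $r/v$ is Lipschitz continuous on $[v_1,\infty)$, so its
commutator with $m$ has a kernel bounded by $Ce^{-|v-v'|}$. By \eqref{TW}, the
whole of \eqref{comm} is $O(M^2)$.

Inserting \eqref{Du} on the left-hand side, we conclude that
\be
\re\left(\Psi,\chi\,m\,v\chi'\,h\Psi\right)=O(M^2)\ .
\ee
The operator in this expression acts on $v$ alone. It is a pseudodifferential
operator of order one with principal symbol $\frac\pi2\theta^2|h|$. It therefore
differs from $\frac\pi2\theta(1+h^2)^{1/2}\theta$ by an operator of order zero,
and such operators are bounded on $L^2$ \cite[Sec.~18.1]{Hormander}. Hence
\be\label{half}
\|(1+h^2)^{1/4}\theta\Psi\|_0\le CM\ .
\ee

\subsection{Return to the Cauchy data}

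Let $\varphi$ be any finite-energy solution of \eqref{WDW}. The map
$\varphi\mapsto\theta\varphi$ is bounded from $\cE^0$ to $L^2$ and from $\cE^1$
to the Sobolev space $H^1$ in $v$. By interpolation,
\be\label{interp}
\|(1+h^2)^{1/4}\theta\varphi\|_0\le C|\varphi|_{1/2}\ .
\ee
On $[v_0,v_1+1]$, the product $\sigma(\Psi,\varphi)$ varies by at most
$CM|\varphi|_0$, because its $v$-derivative is $-i\langle D\Psi,\varphi\rangle$.
Its weighted average is
\be
\int\frac{\theta^2}{v}\,\sigma(\Psi,\varphi)\,\dd v
=2i\left(\theta\Psi,\del_v(\theta\varphi)\right)\ .
\ee
By \eqref{half} and \eqref{interp}, this is at most $CM|\varphi|_{1/2}$ in
modulus. Thus $|\sigma(\Psi,\varphi)|\le CM|\varphi|_{1/2}$ at $v_0$. Since
$\cE^1$ is dense in $\cE^{1/2}$, which is its own dual under $\sigma$, we obtain
$|\Psi|_{1/2}\le CM$.

\end{document}
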